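\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Elekes--R\'onyai type theorems below dimension $2/3$]{On images of thin product sets and Elekes--R\'onyai type theorems below dimension $2/3$}
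\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the dimensional threshold $2/3$ in the Elekes--R\'onyai type theorem for trivariate real analytic functions, for all functions outside an explicit thin class. There is an absolute constant $\e_0>0$ with the following property. Either $f$ solves an equation
\[
a_1f_xf_{yz}+a_2f_yf_{xz}+a_3f_zf_{xy}=0,\qquad a_1+a_2+a_3=0,
\]
with constant coefficients that are not all zero, or $f(A\times A\times A)$ has positive Lebesgue measure for every Borel set $A$ with $\dim_HA>\frac23-\e_0$. For three sets of dimensions $\alpha,\beta,\gamma$ bounded away from zero, we relax the condition $\alpha+\beta+\gamma>2$ of M.-Q.~Pham to $\alpha+\beta+\gamma>2-\e$. The latter statement is false for $x+yz$, so an exceptional class larger than the special forms is unavoidable.

Both results follow from a power saving over the $L^2$ bound for the associated Fourier integral operator, valid for Frostman measures. The saving comes from the variation of a cross-ratio along the canonical relation, which we exploit through the Fourier decay of multiplicative convolutions.

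\medskip
\noindent\textbf{Keywords.} Elekes--R\'onyai theorem, Hausdorff dimension, wave packets, sum-product estimates.

\noindent\textbf{MSC.} primary: 28A75, 28A80, 42B20; secondary: 42B10, 52C10.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the image of a product of three thin subsets of the line under a real analytic function. The $L^2$ theory of Fourier integral operators gives a dimensional threshold above which this image has positive Lebesgue measure. We combine phase space analysis with the discretized sum-product phenomenon to go below that threshold.

\subsection{Dimension expansion for trivariate analytic functions}
Elekes and R\'onyai \cite{ER} discovered that a real polynomial in two variables expands finite Cartesian products unless it is addition or multiplication in disguise. For polynomials without such structure, sets of $n$ elements have images of size $\gtrsim n^{3/2}$. This was proved by Raz, Sharir and de Zeeuw \cite{RSdZ} in three variables and by Solymosi and Zahl \cite{SZ} in two.

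Building on the work of Bourgain \cite{Bo}, Raz and Zahl \cite{RZ} found an analogue for the Hausdorff dimension of images under bivariate analytic functions. In three variables, Koh, T.~Pham and Shen \cite{KPS} obtained positive Lebesgue measure for quadratic polynomials when the three dimensions add up to more than $2$; see also \cite{LPS}. M.-Q.~Pham \cite{Ph} extended this to analytic functions.

Throughout, $\Omega\subset\R^3$ is a connected open set containing $[0,1]^3$, and $\Delta_f(A,B,C):=f(A\times B\times C)$. We write $f_i$ and $f_{ij}$ for partial derivatives. A function $f\in C^\omega(\Omega)$ is an \emph{analytic special form} if, away from the zeros of $f_1f_2f_3$, it is locally of the form $g(h(x)+k(y)+l(z))$.

\begin{theorem}[M.-Q.~Pham \cite{Ph}]\label{thm:Pham}
Let $f\in C^\omega(\Omega)$ depend on each variable and not be an analytic special form. Let $A,B,C\subset[0,1]$ be Borel sets of positive dimensions $\alpha,\beta,\gamma$.
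\begin{itemize}
\item[(i)] If $\alpha+\beta+\gamma\le2$, then $\dim_H\Delta_f(A,B,C)\ge\alpha+\beta+\gamma-1$.
\item[(ii)] If $\alpha+\beta+\gamma>2$, then $\cL^1(\Delta_f(A,B,C))>0$.
\end{itemize}
\end{theorem}

For $A=B=C$, Li, M.-Q.~Pham, T.~Pham and Shen \cite{LPPS} recently improved (i) to
\begin{equation}\label{eq:LPPS}
\dim_H\Delta_f(A,A,A)\ge\min\{3\alpha/2,\,1\},
\end{equation}
which matches the discrete exponent. Their threshold for positive measure is again $\alpha>2/3$. With $k\ge4$ variables and a curvature condition they reach $\frac12+\frac1{2k}$, and with two variables they reach $3/4$. Thus for trivariate functions both the Fourier analytic bound and the bound \eqref{eq:LPPS} stop at $2/3$.

The proof of Theorem \ref{thm:Pham} is governed by the auxiliary functions
\begin{equation}\label{eq:G}
\cG_1=f_3f_{12}-f_2f_{13},\qquad \cG_2=f_3f_{12}-f_1f_{23},\qquad \cG_3=f_1f_{23}-f_2f_{13},
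\end{equation}
which satisfy $\cG_1=\cG_2+\cG_3$. They span a real vector space of dimension $0$, $1$ or $2$. For $f$ depending on each variable, dimension $0$ characterizes the special forms \cite[Lemma 5.3]{Ph}. We shall see that dimension $2$ forces more expansion than Theorem \ref{thm:Pham} provides.

\begin{definition}\label{def:Hirota}
We call $f\in C^\omega(\Omega)$ a \emph{Hirota form} if $\cG_1$ and $\cG_3$ are linearly dependent over $\R$. Equivalently, there are real constants $a_1,a_2,a_3$, not all zero, with $a_1+a_2+a_3=0$ and
\begin{equation}\label{eq:Hirota}
a_1f_1f_{23}+a_2f_2f_{13}+a_3f_3f_{12}\equiv0 .
\end{equation}
\end{definition}

When $a_1a_2a_3\ne0$, \eqref{eq:Hirota} is the dispersionless Hirota equation, which describes Veronese webs \cite{Za,DK}. Our main result is the following.

\begin{theorem}\label{thm:main}
For each $\alpha_0\in(0,1]$ there is $\e=\e(\alpha_0)>0$ with the following property. Let $f\in C^\omega(\Omega)$. Then either $f$ is a Hirota form or, for all Borel sets $A,B,C\subset[0,1]$ of Hausdorff dimensions $\alpha,\beta,\gamma\ge\alpha_0$, the following hold.
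\begin{itemize}
\item[(i)] If $\alpha+\beta+\gamma\le2-\e$, then $\dim_H\Delta_f(A,B,C)\ge\alpha+\beta+\gamma-1+\e$.
\item[(ii)] If $\alpha+\beta+\gamma>2-\e$, then $\cL^1(\Delta_f(A,B,C))>0$.
\end{itemize}
\end{theorem}

The gain does not depend on $f$. Taking $\alpha_0=1/2$ gives the next statement.

\begin{corollary}\label{cor:main}
There is an absolute constant $\e_0>0$ such that $\cL^1(\Delta_f(A,A,A))>0$ whenever $f\in C^\omega(\Omega)$ is not a Hirota form and $A\subset[0,1]$ is a Borel set with $\dim_HA>\frac23-\e_0$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} applies to the following functions:
\[
\begin{array}{c|ccc}
f& xy+yz+zx& xyz+x+y+z& x+z(y-x)\\ \hline
(\cG_1,\cG_2)&(y-z,\ x-z)&(z-y,\ z-x)&(z,\ z-1)
\end{array}
\]
Linear dependence of $\cG_1$ and $\cG_3$ is an algebraic condition on the coefficients of a polynomial. Hence for each $d\ge2$ the theorem covers all polynomials of degree at most $d$ outside a proper subvariety. It does not cover superpositions $F(x,G(y,z))$, for which $\cG_1\equiv0$. Part (i) improves \eqref{eq:LPPS} only for $\alpha$ close to $2/3$.
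\end{remark}

\begin{remark}\label{rem:sharp}
The words ``Hirota form'' in Theorem \ref{thm:main} cannot be replaced by ``analytic special form''. Fix $s\in[\frac23,1)$ and a rapidly increasing sequence $n_k$, and put $q_k=\lfloor n_k^{s/2}\rfloor$. Let
\begin{align*}
A&=\{x\in[0,1]:\dist(x,q_k^{-2}\Z)\le n_k^{-1}\text{ for all }k\},\\
B&=\{y\in[0,1]:\dist(y,q_k^{-1}\Z)\le n_k^{-1}\text{ for all }k\}.
\end{align*}
Then $\dim_HA=s$ and $\dim_HB=s/2$ (see \cite[Example 4.7]{Fa}). The function $f=x+yz$ is not special. The set $\Delta_f(A,B,B)$ lies within $O(n_k^{-1})$ of $q_k^{-2}\Z$ for every $k$, so it is Lebesgue null. Yet the three dimensions are at least $1/3$, and their sum $2s$ is arbitrarily close to $2$. The same computation for $xy+yz+zx$ on $B\times B\times B$ shows that $\e_0\le1/6$.
\end{remark}

\subsection{The energy estimate}
Let $\mu_i$ be $\alpha_i$-Frostman measures, and let $\nu$ be the image of their product under $f$. Theorem \ref{thm:Pham} amounts to the local bound
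\begin{equation}\label{eq:old}
\int_{T\le|\xi|\le2T}|\widehat\nu(\xi)|^2\,d\xi\lesssim T^{2-\alpha_1-\alpha_2-\alpha_3}.
\end{equation}
This bound uses only the $L^2$ norms of the $\mu_i$ at scale $1/T$. As an inequality on $L^2$ it cannot be improved, since wave packets saturate it. In Theorem \ref{thm:energy} we show that Frostman measures nevertheless gain a factor $T^{-\e}$.

We sketch the argument. By duality, \eqref{eq:old} is a bound for a quadrilinear form. The conormal bundle of the graph of $f$ is four-dimensional, and it projects onto four phase planes. To first order these projections are
\[
s,\qquad s+at,\qquad s+bt,\qquad t\qquad\quad(s,t\in\R^2),
\]
and their cross-ratio is $\kappa=b/a=\cG_3/\cG_1$. The same four-point pattern, now with $s,t\in\R$, describes the interference of nearby wave packets. We show that a function can nearly saturate this pattern only if its ambiguity function is nearly invariant under dilation by $\kappa$.

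If $f$ is not a Hirota form, then $\kappa$ ranges over a set of positive dimension. The Fourier decay of multiplicative convolutions then forces the phase space distribution of $\mu_2$ to concentrate on thin strips. This happens first at scale $T^{-1/2}$ and then, inductively, at all coarser scales. A Frostman measure of exponent strictly between $0$ and $1$ cannot behave in this way.

Several of these ideas have precedents. Christ \cite{Ch} used phase space decompositions to pass the exponent $1/2$ for trilinear oscillatory integrals of bounded functions. Lemma \ref{lem:fourpoint} is in the spirit of Gowers's treatment of four-term progressions \cite{Go}. The factorization of ambiguity functions in its proof is familiar from the quantum Darmois--Skitovich theorem and from purity tests \cite{Cu,BGJ}. Bourgain and Dyatlov \cite{BD} applied the Fourier decay theorem to obtain a power saving in the fractal uncertainty principle. Discarding heavy strips is reminiscent of \cite{GIOW}.

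Section \ref{sec:background} collects background material, and Section \ref{sec:model} treats the linear four-point pattern. In Section \ref{sec:energy} we prove the energy estimate for smooth functions. Theorem \ref{thm:main} is deduced in Section \ref{sec:analytic}, and Section \ref{sec:final} discusses what remains open.

\subsection*{Notation}
We put $e(t)=e^{2\pi it}$ and $\widehat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$. Lebesgue measure on $\R$ is $\cL^1$. A \emph{strip of width $r$} is the closed $r/2$-neighborhood of a line in $\R^2$. We write $X\lesssim Y$ if $X\le C_0Y$ for a constant $C_0$. Such constants may depend on $f$, on Frostman constants, and on constants implicit in the hypotheses. They never depend on the parameters $T$, $\tau$, $r$, $M$ below.

\section{Background on phase space analysis and geometric measure theory}\label{sec:background}

\subsection{Wave packets and ambiguity functions}
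Proofs of the facts in this subsection can be found in \cite[Chapters 1 and 4]{Fo}. Let $\phi(u)=2^{1/4}e^{-\pi u^2}$. For $T\ge1$ and $p=(y,\xi)\in\R^2$, set
\[
\phi_p(u)=T^{1/4}\phi\big(\sqrt T(u-y)\big)\,e\big(T\xi(u-y)\big),\qquad
\cV_Tg(p)=T^{1/2}\int g\,\overline{\phi_p}.
\]
The map $\cV_T:L^2(\R)\to L^2(\R^2)$ is an isometry. Its adjoint $\cV_T^*c=T^{1/2}\int c(p)\phi_p\,dp$ is therefore a contraction, and $\cV_T^*\cV_T$ is the identity. These formulas extend to tempered distributions.

The \emph{ambiguity function} of $\psi\in L^2(\R^d)$ is
\[
\cA_\psi(h,\xi)=\int\psi(x+h/2)\,\overline{\psi(x-h/2)}\,e(-\xi\cdot x)\,dx,\qquad(h,\xi)\in\R^{2d}.
\]
It satisfies
\begin{equation}\label{eq:moyal}
\|\cA_\psi\|_\infty\le\|\psi\|_2^2=\|\cA_\psi\|_2 .
\end{equation}
Translating or modulating $\psi$ does not change $|\cA_\psi|$. Multiplying $\psi$ by $e(q)$, with $q$ a real quadratic form, composes $\cA_\psi$ with a volume preserving linear map. So does an $L^2$-normalized linear change of variables.

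When $d=1$ and $T=1$, each rotation $R$ of the plane has an associated unitary operator $U_R$, a fractional Fourier transform. It satisfies $\cA_{U_R\psi}=\cA_\psi\circ R^{-1}$, and it sends $\phi_p$ to a unimodular multiple of $\phi_{Rp}$.

\subsection{Frostman measures}
A compactly supported measure $\mu$ on $\R$ is \emph{$\alpha$-Frostman} if $\mu(I)\lesssim|I|^\alpha$ for all intervals $I$. A Borel set of dimension greater than $\alpha$ contains the support of a nonzero $\alpha$-Frostman measure. We also use the following standard criterion; see \cite{Ma} for both facts.

\begin{lemma}\label{lem:criterion}
Let $\nu$ be a nonzero compactly supported finite measure on $\R$ such that $\int_{T\le|\xi|\le2T}|\widehat\nu|^2\lesssim T^{1-u}$ for all $T\ge1$. Then $\dim_H\supp\nu\ge\min\{u,1\}$. If $u>1$, then $\nu$ has a density in $L^2$.
\end{lemma}

The one deep ingredient in our proof is the next theorem, due to Bourgain \cite{Bo}. The form stated here is contained in the main theorem of Orponen, de Saxc\'e and Shmerkin \cite{ODS}.

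\begin{theorem}\label{thm:Bourgain}
For each $\sigma>0$ there are an integer $k\ge2$ and $\sigma_1\in(0,1]$ with the following property. If $\rho$ is a probability measure on $[-1,1]$ with $\rho(I)\le C_0|I|^\sigma$ for all intervals $I$, then
\[
\Big|\int e(\xi t_1\cdots t_k)\,d\rho(t_1)\cdots d\rho(t_k)\Big|\le C(\sigma,C_0)\,(1+|\xi|)^{-\sigma_1},\qquad\xi\in\R .
\]
\end{theorem}

The Frostman condition enters our argument only through the following lemma. It says that the phase space distribution of $\mu$ does not concentrate on segments.

\begin{lemma}\label{lem:rect}
Let $\mu$ be $\alpha$-Frostman with $0<\alpha\le1$, and let $W=T^{\alpha-1}|\cV_T\mu|^2$. Every rectangle $R\subset\R^2$ with side lengths $l'\le l$, of any orientation, satisfies
\[
\int_RW\lesssim l\,(l'/l)^{\min\{\alpha,1-\alpha\}}.
\]
\end{lemma}

\begin{proof}
Put $w(y)=T^{1/2}\int\phi(\sqrt T(u-y))\,d\mu(u)$. This is an average of translates of $\mu$, so $\int_Iw\lesssim|I|^\alpha$ for all intervals $I$. Given an interval $J$, majorize $\one_J$ by a Gaussian and expand the square. This gives
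\begin{align*}
\int_JW(y,\xi)\,d\xi
&\lesssim T^{\alpha+1/2}|J|\iint\phi\big(\sqrt T(u-y)\big)e^{-\pi T^2|J|^2(u-u')^2}\,d\mu(u')\,d\mu(u)\\
&\lesssim|J|^{1-\alpha}w(y).
\end{align*}
The projection of $R$ to the first axis has some length $l''\in[l',2l]$. By convexity, the vertical sections of $R$ have length at most $2ll'/l''$. Hence $\int_RW\lesssim(l'')^\alpha(ll'/l'')^{1-\alpha}$. This expression is monotone in $l''$, and the two endpoints give the claim.
\end{proof}

\section{Linear four-point patterns}\label{sec:model}

For $\psi\in L^2(\R^d)$ and real $\kappa\ne0$, define
\[
\cN_\kappa(\psi)=\Big(\int_{\R^{2d}}|\cA_\psi(v)|^2\,|\cA_\psi(\kappa v)|^2\,dv\Big)^{1/8}.
\]
This quantity is homogeneous of degree one in $\psi$. It is unchanged by translations, modulations, quadratic phases and normalized linear changes of variables, because scalar dilations commute with linear maps.

\begin{lemma}\label{lem:fourpoint}
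Let $a,b\in\R$, with $|a|$, $|b|$ and $|a-b|$ bounded above and away from zero. For $F_0,F_1,F_2,\psi\in L^2(\R^d)$,
\[
\Big|\iint F_0(s)F_1(s+at)F_2(s+bt)\psi(t)\,ds\,dt\Big|\lesssim\cN_{b/a}(\psi)\,\|F_0\|_2\|F_1\|_2\|F_2\|_2 .
\]
\end{lemma}

\begin{proof}
Assume $\|F_i\|_2=1$, and let $D(s)=\int F_1(s+at)F_2(s+bt)\psi(t)\,dt$. We must bound $\|D\|_2$. We have $D=K_1F_1=K_2F_2$, where
\begin{align*}
K_1F(s)&=\int F(s+at)F_2(s+bt)\psi(t)\,dt,\\
K_2F(s)&=\int F_1(s+at)F(s+bt)\psi(t)\,dt
\end{align*}
are Hilbert--Schmidt operators. Therefore
\[
\|D\|_2^4=|\langle K_1F_1,K_2F_2\rangle|^2\le\|K_2^*K_1\|_{HS}^2=\langle K_1K_1^*,K_2K_2^*\rangle_{HS}.
\]
Write $\partial_hF(x)=F(x+h/2)\overline{F(x-h/2)}$. The kernel of $K_1K_1^*$ at the point $(x+h/2,\,x-h/2)$ equals
\[
|a|^{-d}\int\partial_{(1-b/a)h}F_2(x+bt)\;\partial_{-h/a}\psi(t)\,dt .
\]
Its Fourier transform in $x$ is
\[
|a|^{-d}\,\cA_{F_2}\big((1-b/a)h,\xi\big)\,\cA_\psi(-h/a,-b\xi).
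\]
Symmetrically, $K_2K_2^*$ gives $|b|^{-d}\cA_{F_1}((1-a/b)h,\xi)\,\cA_\psi(-h/b,-a\xi)$. The two arguments of $\cA_\psi$ are proportional:
\[
(-h/a,-b\xi)=\frac ba\,(-h/b,-a\xi).
\]
Now apply Plancherel's theorem and the Cauchy--Schwarz inequality, using \eqref{eq:moyal} to bound $\cA_{F_2}$ in $L^\infty$ and $\cA_{F_1}$ in $L^2$. We obtain $\|D\|_2^4\lesssim\cN_{b/a}(\psi)^4$.
\end{proof}

For Gaussians, and for indicator functions of convex sets, $\cN_\kappa(\psi)$ is comparable to $\|\psi\|_2$ whenever $|\kappa|$ is comparable to $1$. The next definition excludes these two examples.

\begin{definition}\label{def:diffuse}
Let $0<\tau<1$ and $M\ge0$. We say that $\psi$ is \emph{$(\tau,M)$-diffuse} in either of the following cases.
\begin{itemize}
\item[(I)] $d=1$ and $\psi=\cV_1^*c$, where $\|c\|_2^2\lesssim M$ and $\int_S|c|^2\lesssim\tau M$ for every strip $S$ of width $1$.
\item[(II)] $d=2$, $\psi\ge0$, $\|\psi\|_2^2\lesssim M$, and there is $r>0$ such that $\int_S\psi^2\lesssim\tau M$ for every strip $S$ of width $r$, while the set $\{\psi\ne0\}$ has density $\lesssim\tau$ in every disc of radius $\tau r$.
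\end{itemize}
\end{definition}

\begin{proposition}\label{prop:average}
For each $\sigma>0$ there is $\delta\in(0,1)$ with the following property. Let $J\subset\R\setminus\{0\}$ be a fixed compact interval, and let $\rho$ be a measure on $J$ with $\rho(I)\lesssim|I|^\sigma$ for all intervals $I$. If $\psi$ is $(\tau,M)$-diffuse, then
\[
\int\cN_\kappa(\psi)^2\,d\rho(\kappa)\lesssim\tau^\delta M .
\]
\end{proposition}

\begin{proof}
We may assume $\sigma\le1$ and $M=1$. After adding Lebesgue measure on $J$ and normalizing, we may also assume that $\rho$ is a probability measure. Put $m=|\cA_\psi|^2$. By \eqref{eq:moyal}, the $L^1$, $L^2$ and $L^\infty$ norms of $m$ are all $O(1)$.

Define an operator on $L^2(\R^{2d})$ by $Hm(v)=\int m(\kappa v)\,d\rho(\kappa)$. Both $H$ and $H^*$ are averages of commuting dilations, so $H$ is normal. Let $k$ and $\sigma_1$ be given by Theorem \ref{thm:Bourgain}. The spectral theorem and H\"older's inequality yield
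\begin{equation}\label{eq:normal}
\int\cN_\kappa(\psi)^8\,d\rho(\kappa)=\langle Hm,m\rangle\lesssim\|Hm\|_2\lesssim\|H^km\|_2^{1/k}.
\end{equation}
Let $\rho_k$ be the law of a product of $k$ independent samples from $\rho$. Then
\[
\|H^km\|_2^2=\iiint m(t'v)\,m(tv)\,dv\,d\rho_k(t)\,d\rho_k(t').
\]
Fix $t'$, which has size comparable to $1$, and replace $v$ by $v/t'$. The law $\vartheta$ of $t/t'$ satisfies $|\widehat\vartheta(\xi)|\lesssim(1+|\xi|)^{-\sigma_1}$, by Theorem \ref{thm:Bourgain} applied to a dilate of $\rho$. We claim that
\begin{equation}\label{eq:claim}
\iint m(v)\,m(tv)\,d\vartheta(t)\,dv\lesssim\tau^{\sigma_1/4}.
\end{equation}
Together with \eqref{eq:normal} and H\"older's inequality, this proves the proposition with $\delta=\sigma_1/(32k)$.

\emph{Case (I).} The region $|v|\le\tau^{1/2}$ contributes $O(\tau)$ to \eqref{eq:claim}. Fix $v$ with $|v|>\tau^{1/2}$. The hypothesis (I) is invariant under the operators $U_R$, so we may assume $v=(0,|v|)$. Then
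\begin{equation}\label{eq:caseI}
\int m(tv)\,d\vartheta(t)=\iint\widehat\vartheta\big(|v|(u-u')\big)|\psi(u)|^2|\psi(u')|^2\,du\,du'.
\end{equation}
For a unit interval $I$, the Cauchy--Schwarz inequality in $y$ and Plancherel's theorem give
\begin{align*}
\int_I|\psi|^2&\lesssim\int_I\int\phi(u-y)\Big|\int c(y,\xi)e(\xi(u-y))\,d\xi\Big|^2dy\,du\\
&\le\iint\sup_{u\in I}\phi(u-y)\,|c(y,\xi)|^2\,d\xi\,dy\lesssim\tau .
\end{align*}
Hence the pairs with $|u-u'|\le\tau^{-3/4}$ contribute $O(\tau^{1/4})$ to \eqref{eq:caseI}. For the remaining pairs, $|v||u-u'|\ge\tau^{-1/4}$, and they contribute $O(\tau^{\sigma_1/4})$. Since $\|m\|_1\lesssim1$, we obtain \eqref{eq:claim}.

\emph{Case (II).} Since $\psi\ge0$, we have
\[
|\cA_\psi(h,\xi)|\le\cA_\psi(h,0)=\int|\widehat\psi(\eta)|^2e(h\cdot\eta)\,d\eta .
\]
By Plancherel's theorem, $\int m(h,\xi)\,d\xi=\int\psi(x+h)^2\psi(x)^2\,dx$. The left side of \eqref{eq:claim} is therefore at most
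\begin{equation}\label{eq:caseII}
\int\big|\widehat\vartheta\big((x-x')\cdot(\eta-\eta')\big)\big|\,\psi(x)^2\psi(x')^2\,|\widehat\psi(\eta)|^2|\widehat\psi(\eta')|^2\,dx\,dx'\,d\eta\,d\eta'.
\end{equation}
Put $L=1/(\tau r)$ and $g(x)=L^2e^{-\pi L^2|x|^2}e(\eta'\cdot x)$. The density hypothesis gives
\[
|g*\psi|^2\le\big(|g|*\one_{\{\psi\ne0\}}\big)\big(|g|*\psi^2\big)\lesssim\tau\,\big(|g|*\psi^2\big).
\]
As $|\widehat g|\gtrsim1$ on $B(\eta',L)$, it follows that $\int_{B(\eta',L)}|\widehat\psi|^2\lesssim\tau$. So the region $|\eta-\eta'|\le L$ contributes $O(\tau)$ to \eqref{eq:caseII}.

Now fix $x'$, and fix $\eta,\eta'$ with $|\eta-\eta'|>L$. The points $x$ with $|(x-x')\cdot(\eta-\eta')|\le1/(2\tau)$ lie in a strip of width $r$, so they contribute $O(\tau)$. On the rest of the domain the first factor in \eqref{eq:caseII} is $O(\tau^{\sigma_1})$. This proves \eqref{eq:claim}.
\end{proof}

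\section{An energy estimate for smooth functions}\label{sec:energy}

For a smooth function $f$, define the $\cG_i$ by \eqref{eq:G}, and put $\kappa=\cG_3/\cG_1$ wherever $\cG_1\ne0$.

\begin{theorem}\label{thm:energy}
For each $\sigma\in(0,\frac12]$ there is $\e=\e(\sigma)>0$ with the following property. Let $f$ be smooth near $x^*\in\R^3$, and suppose that at $x^*$
\begin{equation}\label{eq:hyp}
f_1f_2f_3\,\cG_1\cG_2\cG_3\ne0\qquad\text{and}\qquad(\partial_1\kappa,\partial_3\kappa)\ne(0,0).
\end{equation}
Then there is a closed cube $U=I_1\times I_2\times I_3$ centered at $x^*$ for which the following holds. Let $\mu_i$ be $\alpha_i$-Frostman measures on $I_i$, where $\alpha_1,\alpha_2\in[\sigma,1-\sigma]$ and $\alpha_3\in(0,1]$. Then $\nu=f_*(\mu_1\times\mu_2\times\mu_3)$ satisfies
\[
\int_{T\le|\xi|\le2T}|\widehat\nu(\xi)|^2\,d\xi\lesssim T^{2-\alpha_1-\alpha_2-\alpha_3-\e},\qquad T\ge1 .
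\]
\end{theorem}

The proof occupies the rest of this section. We may assume that $T$ is large.

\subsection{The canonical relation}
Let $U_0$ be a small open cube centered at $x^*$, and put $P=U_0\times(\frac14,4)$. For $\lambda=(x,\theta)\in P$, define
\[
\pi_i(\lambda)=(x_i,-\theta f_i(x))\quad(i=1,2,3),\qquad\pi_4(\lambda)=(f(x),\theta).
\]
These four maps parametrize a piece of the conormal bundle of the graph of $f$. Set $q_{ij}=\theta f_{ij}/(f_if_j)$ and
\[
a=q_{12}-q_{13}=\frac{\theta\,\cG_1}{f_1f_2f_3},\qquad b=q_{23}-q_{13}=\frac{\theta\,\cG_3}{f_1f_2f_3}.
\]
Then $b/a=\kappa$. By \eqref{eq:hyp}, the quantities $|a|$, $|b|$ and $|a-b|$ are bounded above and away from zero on $P$ if $U_0$ is small.

\begin{lemma}\label{lem:geometry}
If $U_0$ is small enough, then the following hold.
\begin{itemize}
\item[(i)] The maps $(\pi_1,\pi_2)$ and $(\pi_3,\pi_4)$ are diffeomorphisms on a neighborhood of $\overline P$.
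\item[(ii)] At each $\lambda\in P$ there are linear coordinates $(s,t)\in\R^2\times\R^2$ on the tangent space in which $d\pi_4$, $d\pi_1$, $d\pi_3$, $d\pi_2$ become $s$, $s+at$, $s+bt$, $t$, respectively, up to invertible linear maps of $\R^2$. All these linear maps and their inverses are uniformly bounded.
\item[(iii)] Regard $\kappa$ as a function of $(p_1,p_2)=(\pi_1(\lambda),\pi_2(\lambda))$. Then $|\nabla_{p_1}\kappa|\gtrsim1$ on a neighborhood of $(\pi_1,\pi_2)(\overline P)$.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $(\pi_1,\pi_2)$ determines $x_1$, $x_2$ and $f_1/f_2$. Since $\partial_3(f_1/f_2)=-\cG_3/f_2^2\ne0$, it smoothly determines $x_3$, and then $\theta$. The pair $(\pi_3,\pi_4)$ determines $\theta$ and $(f,f_3,x_3)$, and the map $x\mapsto(f,f_3,x_3)$ has Jacobian $\cG_3$. This proves (i). A fiber of $\pi_2$ is parametrized by $(x_1,x_3)$, so (iii) follows from (i) and \eqref{eq:hyp}.

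For (ii), take a tangent vector $(\dot x,\dot\theta)$, and put
\[
u_i=f_i\dot x_i,\qquad w=u_1+u_2+u_3,\qquad\zeta=\dot\theta+q_{13}w .
\]
We have $d(\theta f_i)=f_i\big(\dot\theta+\sum_jq_{ij}u_j\big)$. Hence, up to invertible triangular maps,
\begin{align*}
d\pi_1&=(u_1,\ \zeta+au_2),&d\pi_2&=(u_2,\ \zeta+au_1+bu_3),\\
d\pi_3&=(u_3,\ \zeta+bu_2),&d\pi_4&=(w,\ \zeta).
\end{align*}
Let $s=(abw+(a+b)\zeta,\ \zeta)$ and $t=(-\zeta-au_1-bu_3,\ u_2)$. Then
\begin{align*}
s+at&=\big(a(b-a)u_1+b(\zeta+au_2),\ \zeta+au_2\big),\\
s+bt&=\big(b(a-b)u_3+a(\zeta+bu_2),\ \zeta+bu_2\big).
\end{align*}
Since $ab(a-b)\ne0$, these four vectors are invertible linear functions of $d\pi_4$, $d\pi_2$, $d\pi_1$, $d\pi_3$, respectively. In particular $(s,t)$ determines the tangent vector.
\end{proof}

\subsection{Reduction to wave packets}
Fix a closed cube $U\subset U_0$ centered at $x^*$, and a function $\chi\in C_c^\infty(U_0)$ equal to $1$ on $U$. Let $\Lambda\subset\R^8$ be the image of $\supp\chi\times[\frac12,3]$ under $(\pi_1,\dots,\pi_4)$. Let $P'\subset P$ be a compact neighborhood of $\supp\chi\times[\frac12,3]$.

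For $c_1,\dots,c_4\in L^2(\R^2)$, with $c_4$ supported in $\R\times[\frac12,3]$, define
\[
\cI(c_1,\dots,c_4)=\int\chi(x)\prod_{i=1}^3\cV_T^*c_i(x_i)\cdot\cV_T^*c_4(f(x))\,dx=T^2\int\cK(p)\prod_{i=1}^4c_i(p_i)\,dp,
\]
where $\cK(p)=\int\chi(x)\prod_{i\le3}\phi_{p_i}(x_i)\,\phi_{p_4}(f(x))\,dx$. We claim that, for every $N$,
\begin{equation}\label{eq:kernel}
|\cK(p)|\lesssim_NT^{-1/2}\big(1+\sqrt T\dist(p,\Lambda)\big)^{-N}.
\end{equation}
To see this, write $p_i=(y_i,\xi_i)$ and substitute $x_i=y_i+T^{-1/2}u_i$, which produces the factor $T^{-1/2}$. The amplitude and its $u$-derivatives decay rapidly in $|u|+\sqrt T|f(x)-y_4|$. The phase has first derivatives $\sqrt T(\xi_i+\xi_4f_i(x))$ and bounded higher derivatives. For $x\in\supp\chi$, the sizes of these quantities add up to at least $\sqrt T\dist(p,\Lambda)$. Integration by parts gives \eqref{eq:kernel}.

Let $\cD(r)$ be the grid of squares of side $r$ in $\R^2$. We say that $Q_1,\dots,Q_4\in\cD(r)$ are \emph{near} $\lambda$ if $Q_i\subset B(\pi_i(\lambda),C_0r)$ for all $i$, where $C_0$ is a large constant. There are $O(1)$ such quadruples for each $\lambda$.

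\begin{lemma}\label{lem:basic}
Suppose that $\|c_i\|_2\lesssim1$ for all $i$, and that $T^{-0.495}\le r\le r_*$, where $r_*$ is a small constant. Then
\begin{gather}
|\cI(c_1,\dots,c_4)|\lesssim T^{-1/2}\prod_{i=1}^4\|c_i\|_2,\label{eq:L2}\\
|\cI(c_1,\dots,c_4)|\lesssim r^{-4}\int_{P'}\sum_{(Q_i)\text{ near }\lambda}\big|\cI(c_1\one_{Q_1},\dots,c_4\one_{Q_4})\big|\,d\lambda+T^{-10}.\label{eq:cells}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geometry}(i), $\Lambda$ lies in a Lipschitz graph over $(p_1,p_2)$, and also in one over $(p_3,p_4)$. So by \eqref{eq:kernel}, the integral of $|\cK|$ in either pair of variables is $O(T^{-5/2})$. Schur's test gives \eqref{eq:L2}. The same argument shows that the region $\dist(p,\Lambda)>r$ contributes $O(T^{-10})$, even with absolute values inside the integral. If $Q_1\times\dots\times Q_4$ comes within $r$ of $\Lambda$, then the quadruple is near $\lambda$ for a set of $\lambda\in P'$ of measure $\gtrsim r^4$. This gives \eqref{eq:cells}.
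\end{proof}

We now choose the functions $c_i$. Let $\|g\|_2=1$ and $\supp\widehat g\subset[T,2T]$, and let $c_4$ be the restriction of $\cV_Tg$ to $\R\times[\frac12,3]$. The Gaussian decay of $\widehat\phi$ gives $\|g-\cV_T^*c_4\|_\infty\lesssim T^{-10}$. Fix a square $X$ containing the unit neighborhoods of the sets $\pi_i(P)$, and put
\[
c_i=T^{(\alpha_i-1)/2}\,\one_X\,\cV_T\mu_i,\qquad i=1,2,3 .
\]
Lemma \ref{lem:rect} shows that $\|c_i\|_2\lesssim1$. It also shows that, for $i=1,2$ and every rectangle $R$ with sides $l'\le l$,
\begin{equation}\label{eq:rect}
\int_R|c_i|^2\lesssim l\,(l'/l)^\sigma .
\end{equation}
Expand $\mu_i=\cV_T^*\cV_T\mu_i$. Since $|\cV_T\mu_i|\lesssim T^{3/4}$, the points $p_i\notin X$ make a negligible contribution by \eqref{eq:kernel}. Hence
\[
\int g\,d\nu=T^{(3-\alpha_1-\alpha_2-\alpha_3)/2}\,\cI(c_1,c_2,c_3,c_4)+O(T^{-10}).
\]
By duality and the symmetry of $|\widehat\nu|$, Theorem \ref{thm:energy} is reduced to the bound
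\begin{equation}\label{eq:goal}
|\cI(c_1,c_2,c_3,c_4)|\lesssim T^{-1/2-\e/2}.
\end{equation}

\subsection{Removing heavy strips}
Define scales $r_0<r_1<\cdots$ by
\[
r_0=T^{-0.495},\qquad r_{j+1}=r_j^{0.99}.
\]
Choose $n\ge2$, depending only on $\sigma$, with $r_n\ge T^{-\sigma/1000}$. Put $\tau=r_n^{1/(300n)}$. This is a negative power of $T$ whose exponent depends only on $\sigma$. For $1\le j<n$ we have
\begin{equation}\label{eq:scales}
r_{j+1}^2\le r_{j-1},\qquad r_{j-1}/r_j\le\tau^3 .
\end{equation}

Write $W(E)=\int_E|c_2|^2$. Fix $0\le j<n$ and $Q\in\cD(r_{j+1})$. We select strips of width $r_j$ one at a time. A strip may be selected if its intersection with the part of $Q$ not yet covered has $W$-mass greater than $\tau W(Q)$. The process stops after at most $1/\tau$ steps. Let $E_j$ be the union, over all $Q$, of the covered parts of $Q\cap X$. It has two properties:
\begin{itemize}
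\item[(a)] For each $Q\in\cD(r_{j+1})$, the set $E_j\cap Q$ is covered by at most $1/\tau$ strips of width $r_j$.
\item[(b)] For each $Q\in\cD(r_{j+1})$ and each strip $S$ of width $r_j$, we have $W((S\cap Q)\setminus E_j)\le\tau W(Q)$.
\end{itemize}
Partition $X$ into the sets
\begin{gather*}
Y_0=X\setminus E_0,\qquad Y_n=E_0\cap\dots\cap E_{n-1},\\
Y_j=(E_0\cap\dots\cap E_{j-1})\setminus E_j\qquad(1\le j<n).
\end{gather*}
Let $\delta$ be given by Proposition \ref{prop:average} for the exponent $\sigma/2$.

\begin{lemma}\label{lem:pieces}
For $0\le j<n$, we have $|\cI(c_1,c_2\one_{Y_j},c_3,c_4)|\lesssim T^{-1/2}\tau^{\delta/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:energy}, assuming Lemma \ref{lem:pieces}]
It remains to treat $Y_n$. Let $N_j$ be the number of squares of $\cD(r_j)$ that meet $Y_n$. Then $N_n\lesssim r_n^{-2}$, and (a) gives
\[
N_j\lesssim\tau^{-1}(r_{j+1}/r_j)\,N_{j+1}\qquad(1\le j<n).
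\]
Hence $N_1\lesssim\tau^{1-n}r_1^{-1}r_n^{-1}$. By (a) with $j=0$ and by \eqref{eq:rect},
\[
W(Y_n)\lesssim N_1\,\tau^{-1}\,r_1(r_0/r_1)^\sigma\lesssim\tau^{-n}r_n^{-1}(r_0/r_1)^\sigma\le T^{-\sigma/500}.
\]
In the last step we used that $\tau^{-n}$ and $r_n^{-1}$ are at most $T^{\sigma/1000}$, while $r_0/r_1\le T^{-1/250}$. By \eqref{eq:L2}, the set $Y_n$ contributes $O(T^{-1/2-\sigma/1000})$. Adding the $n$ pieces from Lemma \ref{lem:pieces} proves \eqref{eq:goal}, with $\e$ depending only on $\sigma$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pieces}}
For $r>0$, put
\[
M_i^r(p)=\int_{B(p,C_0r)}|c_i|^2,\qquad\text{so that}\qquad r^{-2}\int M_i^r\lesssim1 .
\]
We allow $C_0$ to increase finitely many times in what follows. We first average over the cross-ratio. This is the only place where the second condition in \eqref{eq:hyp} is used.

\begin{lemma}\label{lem:sum}
Let $(\psi_p)_{p\in\R^2}$ be a measurable family such that $\psi_p$ is $(\tau,M_2^r(p))$-diffuse, with uniform constants. Then
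\[
r^{-4}\int_P\cN_{\kappa(\lambda)}\big(\psi_{\pi_2(\lambda)}\big)\prod_{i\ne2}M_i^r(\pi_i(\lambda))^{1/2}\,d\lambda\lesssim\tau^{\delta/2}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality to split off the factors with $i=3,4$. By Lemma \ref{lem:geometry}(i), $r^{-4}\int_P(M_3^r\circ\pi_3)(M_4^r\circ\pi_4)\lesssim1$. In the other factor, change variables to $(p_1,p_2)$. The square of the left side is then
\begin{equation}\label{eq:sum}
\lesssim r^{-2}\int\Big(\int\cN_t(\psi_{p_2})^2\,d\rho_{p_2}(t)\Big)dp_2 .
\end{equation}
Here $\rho_{p_2}$ is the image under $p_1\mapsto\kappa(p_1,p_2)$ of the measure $r^{-2}M_1^r(p_1)\,dp_1$, restricted to those $p_1$ with $(p_1,p_2)\in(\pi_1,\pi_2)(P)$. It is supported in the interval $\kappa(\overline{U_0})$, which does not contain $0$.

We claim that $\rho_{p_2}(I)\lesssim h^{\sigma/2}$ for every interval $I$ of length $h$. We may assume that $h$ is small. By Lemma \ref{lem:geometry}(iii), the set $\{p_1:\kappa\in I\}$ meets $O(h^{-1/2})$ squares of $\cD(h^{1/2})$. By Taylor's formula, inside each of these squares it lies in a strip of width $O(h)$. The function $r^{-2}M_1^r$ is a constant multiple of an average of translates of $|c_1|^2$, so it satisfies \eqref{eq:rect}. Each square therefore contributes $O(h^{1/2}h^{\sigma/2})$, and the claim follows.

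Proposition \ref{prop:average} now bounds \eqref{eq:sum} by $\tau^\delta r^{-2}\int M_2^r\lesssim\tau^\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pieces} for $j=0$]
We apply \eqref{eq:cells} with $r=r_1$ and with $c_2\one_{Y_0}$ in place of $c_2$. Put $\ell=\sqrt T\,r_1$, so that $1\le\ell\le T^{1/100}$. Fix $\lambda=(x^0,\theta)\in P'$ and squares $Q_i$ near $\lambda$. Let
\[
\tilde c_i=c_i\one_{Q_i}\quad(i\ne2),\qquad\tilde c_2=c_2\one_{Q_2\cap Y_0}.
\]
Write $\pi_i(\lambda)=(y_i^0,\xi_i^0)$, and define $\psi_i$ by
\[
\cV_T^*\tilde c_i\big(y_i^0+T^{-1/2}u\big)=T^{1/4}e\big(\sqrt T\xi_i^0u\big)\,\psi_i(u).
\]
Then $\psi_i=\cV_1^*c_i'$, where $|c_i'(p)|=T^{-1/2}|\tilde c_i(\pi_i(\lambda)+T^{-1/2}p)|$. The function $c_i'$ is supported in $B(0,C_0\ell)$, and $\|c_i'\|_2=\|\tilde c_i\|_2$. Consequently
\[
|\psi_i|\lesssim\ell\|\tilde c_i\|_2,\qquad|\psi_i'|\lesssim\ell^2\|\tilde c_i\|_2,
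\]
and $\psi_i$ has Gaussian decay for $|u|\ge2C_0\ell$.

Substitute $x=x^0+T^{-1/2}u$ in the definition of $\cI$. For $|u|\lesssim\ell$ we have $\chi(x)=\chi(x^0)+O(T^{-1/2}\ell)$. With the derivatives of $f$ evaluated at $x^0$, we also have
\begin{align*}
\sqrt T\big(f(x)-f(x^0)\big)&=\nabla f\cdot u+O(T^{-1/2}\ell^2),\\
\sqrt T\sum_{i\le3}\xi_i^0u_i+T\theta\big(f(x)-f(x^0)\big)&=\frac\theta2\sum_{i,j}f_{ij}u_iu_j+O(T^{-1/2}\ell^3).
\end{align*}
The remaining values of $u$ are negligible. It follows that
\begin{equation}\label{eq:local}
T^{1/2}\cI(\tilde c_1,\dots,\tilde c_4)=\chi(x^0)\,\cI_0+O\Big(T^{-1/2}\ell^{10}\prod_i\|\tilde c_i\|_2\Big),
\end{equation}
where
\[
\cI_0=\int\psi_1(u_1)\psi_2(u_2)\psi_3(u_3)\psi_4(\nabla f\cdot u)\,e\Big(\frac\theta2\sum_{i,j}f_{ij}u_iu_j\Big)\,du .
\]

We bring $\cI_0$ into the form of Lemma \ref{lem:fourpoint}. Replace $u_i$ by $u_i/f_i$, and put $w=u_1+u_2+u_3$. The phase becomes
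\[
\frac12\sum_{i,j}q_{ij}u_iu_j=\frac12q_{13}w^2+\frac12\sum_i(q_{ii}-q_{13})u_i^2+u_2(au_1+bu_3).
\]
Absorb the dilations and the square terms into the functions, and call the results $\Psi_i$. Insert $\Psi_4(w)=\int\widehat\Psi_4(s)e(sw)\,ds$, put $t=u_2$, and integrate in $u_1$ and $u_3$. Up to a bounded factor, $\cI_0$ equals
\[
\iint\widehat\Psi_4(s)\,\widehat\Psi_1(-s-at)\,\widehat\Psi_3(-s-bt)\,\Psi_2(t)\,e(st)\,ds\,dt .
\]
Since $2a\,st=(s+at)^2-s^2-a^2t^2$, the factor $e(st)$ can be absorbed as well. Lemma \ref{lem:fourpoint} and the invariance properties of $\cN_\kappa$ give
\begin{equation}\label{eq:I0}
|\cI_0|\lesssim\cN_{\kappa(\lambda)}(\psi_2)\prod_{i\ne2}\|\tilde c_i\|_2 .
\end{equation}

Up to translation, modulation and a unimodular constant, $\psi_2$ depends only on $Q_2$. Call it $\psi^{Q_2}$. Since $r_0\ge T^{-1/2}$, property (b) with $j=0$ shows that $\psi^{Q_2}$ is $(\tau,W(Q_2))$-diffuse of type (I). Moreover $W(Q_2)\le M_2^r(\pi_2(\lambda))$.

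Insert \eqref{eq:local} and \eqref{eq:I0} into \eqref{eq:cells}. Enumerate the $O(1)$ squares $Q_2\subset B(p,C_0r)$ for each $p$, and apply Lemma \ref{lem:sum} to each of the resulting families. The main terms contribute $O(T^{-1/2}\tau^{\delta/2})$. The errors contribute
\[
\lesssim T^{-1}\ell^{10}\,r^{-4}\int_P\prod_iM_i^r(\pi_i(\lambda))^{1/2}\,d\lambda\lesssim T^{-9/10},
\]
which is smaller.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pieces} for $1\le j<n$]
Put $r=r_{j-1}$ and $R=r_{j+1}$, and define
\[
F_i(p)=r^{-1}M_i^r(p)^{1/2}\quad(i\ne2),\qquad F_2(p)=r^{-1}W\big(Y_j\cap B(p,C_0r)\big)^{1/2}.
\]
Apply \eqref{eq:cells} at scale $r$, and bound each term by \eqref{eq:L2}. This gives
\[
|\cI(c_1,c_2\one_{Y_j},c_3,c_4)|\lesssim T^{-1/2}\int_{P'}\prod_{i=1}^4F_i(\pi_i(\lambda))\,d\lambda+T^{-10}.
\]
By \eqref{eq:scales}, for $|V|\le R$ we have $\pi_i(\lambda+V)=\pi_i(\lambda)+d\pi_i(V)+O(r)$. The error can be absorbed by increasing $C_0$ in the definition of $F_i$. So the last integral is
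\begin{equation}\label{eq:linearized}
\lesssim R^{-4}\int_P\int_{|V|\le R}\prod_{i=1}^4F_i\big(\pi_i(\lambda)+d\pi_i(V)\big)\,dV\,d\lambda .
\end{equation}
Let $\psi_p$ be the restriction of $F_2$ to $B(p,C_1R)$, where $C_1$ bounds the norms of the $d\pi_i$. By Lemma \ref{lem:geometry}(ii) and Lemma \ref{lem:fourpoint} with $d=2$, the inner integral in \eqref{eq:linearized} is
\[
\lesssim\cN_{\kappa(\lambda)}\big(\psi_{\pi_2(\lambda)}\big)\prod_{i\ne2}M_i^R(\pi_i(\lambda))^{1/2}.
\]

We check that $\psi_p$ is $(\tau,M_2^R(p))$-diffuse of type (II), with strips of width $r_j$. Clearly $\|\psi_p\|_2^2\lesssim M_2^R(p)$. If $S$ is a strip of width $r_j$, then its $O(r)$-neighborhood is covered by $O(1)$ strips of width $r_j$. Since $Y_j$ is disjoint from $E_j$, property (b) gives
\[
\int_S\psi_p^2\lesssim\tau M_2^R(p).
\]
Finally, $Y_j\subset E_{j-1}$, so $\psi_p$ vanishes outside the $O(r)$-neighborhood of $E_{j-1}$. By (a), in any disc of radius $\tau r_j$ this neighborhood is covered by $O(1/\tau)$ strips of width $O(r)$. Its density in the disc is therefore $\lesssim\tau^{-2}r_{j-1}/r_j\le\tau$, by \eqref{eq:scales}.

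Lemma \ref{lem:sum}, applied at scale $R$, now bounds \eqref{eq:linearized} by $O(\tau^{\delta/2})$. This completes the proof of Lemma \ref{lem:pieces}, and hence of Theorem \ref{thm:energy}.
\end{proof}

\section{Dimension expansion: the analytic case}\label{sec:analytic}

We deduce Theorem \ref{thm:main} from a statement about measures. Given $\alpha_0\in(0,1]$, put $\sigma=\alpha_0/4$, and let $\e=\e(\sigma)$ be given by Theorem \ref{thm:energy}. We may assume $\e<1/2$.

\begin{theorem}\label{thm:measures}
Suppose that $f\in C^\omega(\Omega)$ is not a Hirota form. Let $\mu_i$ be $\alpha_i$-Frostman measures on $[0,1]$, where $\alpha_i\in[\alpha_0/2,1]$ and $\alpha_1+\alpha_2+\alpha_3\le2$. Put $\mu=\mu_1\times\mu_2\times\mu_3$. Then there are countably many closed cubes $U$, which together carry all the mass of $\mu$, such that each measure $\nu_U=f_*(\mu|_U)$ satisfies
\[
\int_{T\le|\xi|\le2T}|\widehat{\nu_U}(\xi)|^2\,d\xi\lesssim_UT^{2-\alpha_1-\alpha_2-\alpha_3-\e},\qquad T\ge1 .
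\]
In particular, $f_*\mu$ is absolutely continuous if $\alpha_1+\alpha_2+\alpha_3>2-\e$.
\end{theorem}

\begin{proof}
The class of Hirota forms is invariant under permutations of the variables, so we may assume that $\alpha_3$ is the largest exponent. Then $2\alpha_1+\alpha_2\le2$ and $\alpha_1+2\alpha_2\le2$. Hence $\alpha_1,\alpha_2\in[\sigma,1-\sigma]$.

Any two of $\cG_1,\cG_2,\cG_3$ are linearly independent, so none of them vanishes identically. No $f_i$ vanishes identically either, since that would make all the $\cG_i$ vanish. By analyticity, $\kappa=\cG_3/\cG_1$ is nonconstant on every ball on which it is defined.

If $\partial_1\kappa$ and $\partial_3\kappa$ both vanish identically, then $\partial_2\kappa$ does not. In that case we interchange the first two variables, which replaces $\kappa$ by $\kappa/(\kappa-1)$. We may therefore assume that the analytic function
\[
Z=f_1f_2f_3\,\cG_1\cG_2\cG_3\sum_{i\in\{1,3\}}\big(\cG_1\partial_i\cG_3-\cG_3\partial_i\cG_1\big)^2
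\]
does not vanish identically. Condition \eqref{eq:hyp} holds wherever $Z\ne0$.

The $\mu_i$ have no atoms, and a nonzero analytic function of one variable has only countably many zeros. Fubini's theorem and induction on the number of variables give $\mu(\{Z=0\})=0$. Cover $[0,1]^3\cap\{Z\ne0\}$ by countably many of the cubes provided by Theorem \ref{thm:energy}. Restrictions of Frostman measures are Frostman, so the estimate follows. The last assertion is a consequence of Lemma \ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose exponents $\alpha_1<\alpha$, $\alpha_2<\beta$ and $\alpha_3<\gamma$, each at least $\alpha_0/2$, whose sum is less than $2$ and arbitrarily close to $\min\{\alpha+\beta+\gamma,2\}$. Take nonzero $\alpha_i$-Frostman measures supported in $A$, $B$ and $C$. One of the cubes $U$ in Theorem \ref{thm:measures} has positive $\mu$-measure, and $\nu_U$ is supported in $\Delta_f(A,B,C)$. Lemma \ref{lem:criterion} with $u=\alpha_1+\alpha_2+\alpha_3-1+\e$ gives both (i) and (ii).
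\end{proof}

\section{Final comments}\label{sec:final}

Theorem \ref{thm:energy} uses the measure $\mu_3$ only through its $L^2$ norm at frequencies $O(T)$. The measure $\mu_1$ serves to spread out the cross-ratio, and $\mu_2$ is the one shown to be far from extremal. The constant $\e$ depends on the exponents in Theorem \ref{thm:Bourgain}. It is very small, and we have not computed it.

Corollary \ref{cor:main} extends to an analytic function of $k>3$ variables, provided that some slice in three of the variables is not a Hirota form. Indeed, the slices with this property form the complement of a proper analytic set, so the other $k-3$ variables can be fixed at points of $A$.

Two questions remain open. First, Remark \ref{rem:sharp} uses sets of unequal dimensions, so it does not rule out that Corollary \ref{cor:main} holds for every nonspecial $f$ depending on all three variables. We have not been able to prove this, even for $x+yz$. For Hirota forms the cross-ratio is constant or degenerate, and Proposition \ref{prop:average} has nothing to average over. Second, the optimal threshold in Corollary \ref{cor:main} lies in $[\frac12,\frac23)$, and we do not know its value.

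\end{document}
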